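\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\proto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}

\title{Cartesian bicategories from the universal property\\ of double products}
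\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Patterson proved that the proarrows of a double category with iso-strong
  finite products form a cartesian bicategory, by way of a general theory for
  transposing natural transformations and adjunctions. We give a short proof
  that uses only the universal property defining the products. The diagonals and
  projections of the cartesian bicategory are products of identity proarrows,
  its structure cells are induced comparisons, and each axiom holds because its
  two sides are morphisms into the same universal cone. Like Patterson, we
  verify Trimble's form of the definition. We then deduce the original form, due
  to Carboni, Kelly, Walters, and Wood.
\end{abstract}

\section{Introduction}

Relations, spans, and profunctors can be multiplied, but the result is not a
product in the bicategory that they form. Cartesian bicategories were invented
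to say what it is instead. Carboni and Walters \cite{CW87} treated the locally
posetal case, and Carboni, Kelly, Walters, and Wood \cite{CKWW08} the general
one. Trimble \cite{Tri09} recast the definition as a pair of lax adjunctions in
the sense of Gray \cite{Gra74}.

In a double category, the same multiplication is a product. Aleiferi
\cite{Ale18} studied it under the name of cartesian double categories. Patterson
\cite{Pat24a}, following Par\'e \cite{Par09}, allowed families of proarrows to be
indexed by spans and isolated the notion of \emph{iso-strong} products. He then
linked the two approaches: a double category with iso-strong finite products has
an underlying bicategory that is cartesian in Trimble's sense \cite{Pat24b}. The
theorem applies to every cartesian equipment. For locally posetal cartesian
equipments it was known from work of Lambert \cite{Lam22}, and Nasu has since
given a diagrammatic verification of the axioms of Carboni et al.\ for cartesian
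equipments \cite[Theorem 5.29]{Nas25}.

Patterson's proof rests on a substantial general theory. It assembles oplax
protransformations into double categories, shows that whiskering acts
functorially on them, and constructs the companion of a natural transformation
using a calculus for sliding arrows around cells. It then transposes an
arbitrary double adjunction whose unit and counit have companions. That theory
has other applications, which we do not recover. Our purpose is to show that the
theorem on cartesian structure does not need it.

We argue as one does to prove the pentagon identity in a category with products:
two morphisms into a product are equal if they commute with the projections.
This may seem unavailable here, since the tensor product is not a bicategorical
product. However, the diagonal $\delta$ and the projections $\pi^n$ are
span-indexed products of identity proarrows. Every proarrow occurring in
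Trimble's axioms therefore carries a family of projection cells, which makes it
what we call a \emph{cone}. Two facts finish the proof. Composing with $\delta$
or $\pi^n$ on the left preserves universal cones (Lemma~\ref{lem:structural}),
and the structure cells are morphisms of cones (Lemma~\ref{lem:substitution}).
The axioms for the transformations, those for the modifications, and the
swallowtail identities then hold all at once
(Theorem~\ref{thm:main}), without any of them being calculated.

The structure that we obtain is Patterson's; what changes is its verification.
Deriving coherence from uniqueness is a familiar method, used for bicategorical
products in \cite[\S2]{CKWW08} and for companions in \cite{Shu10}. The proof of
Lemma~\ref{lem:structural} is the standard calculation relating companions to
restrictions \cite{GP04}, \cite[Theorem 4.1]{Shu08}, and
Proposition~\ref{prop:maps} is also a consequence of
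\cite[Corollary 8.4]{Pat24a}. We prove both, so that our argument starts from
the definitions.

\paragraph{Outline.} Section~\ref{sec:cones} recalls products in a double
category and introduces cones. Section~\ref{sec:cartesian} constructs the
cartesian structure (\S\ref{sec:structure}) and proves the theorem
(\S\ref{sec:axioms}). A supplement, on which the theorem does not depend, derives
the original definition of a cartesian bicategory (\S\ref{sec:original}).

\paragraph{Conventions.} Throughout, $\DD$ is a pseudo double category, $\DD_0$
its category of objects and arrows, and $\bD$ its bicategory of objects,
proarrows, and globular cells. We suppress associators and unitors, as the
coherence theorem permits \cite{GP99}. All composites are in diagrammatic order,
with $\cdot$ for internal and $\odot$ for external composition. A cell
$\alpha\colon m\to m'$ between proarrows has \define{sides} $(f,g)$ if $f$ and
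$g$ are its left and right arrows. Globular cells are written $m\To m'$. In a
formula for a cell, a proarrow stands for its identity cell. We calculate using
only the functoriality of $\id$, the interchange law, and the unit laws
$\id_f\odot\alpha=\alpha=\alpha\odot\id_g$.

\section{Products and cones}
\label{sec:cones}

\subsection{Double categories with products}

\begin{definition}[Universal family]
  A family of cells $c_a\colon P\to m_a$ with sides $(l_a,r_a)$ is
  \define{universal} if, for every proarrow $K$ and all arrows $f,g$ from the
  source and target of $K$ to those of $P$, the assignment
  $\theta\mapsto(\theta\cdot c_a)_a$ is a bijection from cells $K\to P$ with
  sides $(f,g)$ to families of cells $K\to m_a$ with sides
  $(f\cdot l_a,g\cdot r_a)$.
\end{definition}

A single universal cell is a restriction cell; any invertible cell is an example.
Since bijections compose, universality is \define{transitive}: if $(c_a)_a$ is
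universal, and $(c_{ab})_b$ is a universal family out of $m_a$ for each $a$,
then $(c_a\cdot c_{ab})_{a,b}$ is universal.

A double category has \define{lax finite products} when its embedding into the
double category of finite span-indexed families has a lax right adjoint
\cite[\S6]{Pat24a}. In elementary terms, $\DD_0$ has finite products, with
projections $p^i\colon\Pi\vec x\to x_i$, and the following holds.
\begin{enumerate}[(P1)]
  \item For every span of finite sets $I\xleftarrow{\ell}A\xrightarrow{r}J$ and
    all proarrows $m_a\colon x_{\ell a}\proto y_{ra}$, there is a proarrow
    $\Pi\vec x\proto\Pi\vec y$ with a universal family of cells to the $m_a$,
    having sides $(p^{\ell a},p^{ra})$.
\end{enumerate}
The product of a one-element family of objects is understood to be that
object.\footnote{The same convention is in force in \cite{Pat24b}, where
  $x\to x^2$ is a structure arrow between products. It cannot be dropped. The
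  double category with two uniquely isomorphic objects, and with no proarrows or
  cells besides external identities, is equivalent to the terminal one and so
  has the required right adjoint. Its underlying bicategory is discrete on two
  objects, hence not cartesian.}
A product indexed by an identity span is called \define{parallel} and is written
$\Pi\vec m$, with projection cells $p^i\colon\Pi\vec m\to m_i$. For globular
cells $\theta_i$, the globular cell $\Pi\vec\theta$ is defined by
$\Pi\vec\theta\cdot p^i=p^i\cdot\theta_i$.

The products are \define{iso-strong} if the right adjoint preserves external
identities, and preserves external composites whenever the two indexing spans
meet in a pair of bijections \cite[\S7]{Pat24a}. We need this only for identity
spans, where it reads as follows.
\begin{enumerate}[(P1),start=2]
  \item The cells $\id_{p^i}\colon\id_{\Pi\vec x}\to\id_{x_i}$ form a universal
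    family.
  \item The cells
    $p^i\odot p^i\colon\Pi\vec m\odot\Pi\vec m'\to m_i\odot m'_i$ form a
    universal family.
\end{enumerate}
From now on $\DD$ satisfies (P1)--(P3). Note that (P2) holds for the projections
of any finite product in $\DD_0$, since these differ from the chosen ones by an
isomorphism.

\subsection{Cones}

\begin{definition}[Cone]
  A \define{decomposed object} is an object $X$ with a finite family of arrows
  $(a_i\colon X\to x_i)_{i\in I}$, its \define{coordinates}, that exhibit it as
  a product in $\DD_0$. Let $Y$ be another, with coordinates
  $(b_j\colon Y\to y_j)_{j\in J}$. A \define{cone} from $X$ to $Y$ is a proarrow
  $P\colon X\proto Y$ with a function $\ell\colon J\to I$ and, for each
  $j\in J$, a cell
  \[
    \begin{tikzcd}[column sep=large]
      X \arrow[r,"P","\shortmid"{marking}] \arrow[d,"a_{\ell j}"']
        \arrow[dr,phantom,"c_j"] & Y \arrow[d,"b_j"] \\
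      x_{\ell j} \arrow[r,"m_j"',"\shortmid"{marking}] & y_j
    \end{tikzcd}
  \]
  called its $j$th \define{leg}. The \define{base} of the cone is the pair
  $(\ell,(m_j)_j)$. The cone is \define{universal} if its legs form a universal
  family, and \define{structural} if, in addition, every $m_j$ is an identity
  proarrow. A \define{morphism} between cones $(P,c)$ and $(P',c')$ from $X$ to
  $Y$ with the same base is a globular cell $\theta\colon P\To P'$ such that
  $\theta\cdot c'_j=c_j$ for all $j$.
\end{definition}

Every object has a \define{trivial} decomposition, whose only coordinate is its
identity arrow. Every proarrow is likewise a trivial cone, whose only leg is its
identity cell. Trivial cones are universal.

\begin{construction}[Operations on cones]
  \label{con:operations}
  We make identities, composites, and products into cones as follows.
  \begin{enumerate}[(i),noitemsep]
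    \item The legs of $\id_X$ are $\id_{a_i}$.
    \item If $Q\colon Y\proto Z$ has index function $\ell'$ and legs $c'_k$, the
      legs of $P\odot Q$ are $c_{\ell'k}\odot c'_k$.
    \item For finite families $\vec X=(X_n)_{n\in N}$ and
      $\vec P=(P_n)_{n\in N}$, the coordinates of $\Pi\vec X$ are
      $p^n\cdot a_i$ and the legs of $\Pi\vec P$ are $p^n\cdot c_j$. Here $n$
      ranges over $N$, $a_i$ over the coordinates of $X_n$, and $c_j$ over the
      legs of $P_n$.
  \end{enumerate}
  In each case the index function is the one displayed by the left sides of the
  legs. Composition of cones is associative and unital. Identity cones are
  structural by (P2), and products of universal or structural cones are again
  such by transitivity.
\end{construction}

\begin{lemma}[Coherence for cones]
  \label{lem:coherence}
  Morphisms of cones are closed under $\cdot$, $\odot$, $\Pi$, and inverses. If
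  $P$ and $P'$ have the same base and $P'$ is universal, there is exactly one
  morphism $P\To P'$. It is invertible if $P$ is also universal.
\end{lemma}
\begin{proof}
  Closure under $\odot$ is the interchange law, closure under $\Pi$ is the
  equation $\Pi\vec\theta\cdot p^n=p^n\cdot\theta_n$, and the other two cases
  are clear. The remaining claims say that a universal cone is terminal among
  cones with its base, which is its universal property for identity sides.
\end{proof}

Composites of universal cones need not be universal. The next lemma gives the
case that we require.

\begin{lemma}[Composing with a structural cone]
  \label{lem:structural}
  Let $U\colon X\proto Y$ be a structural cone with legs $c_j$. Let
  $Q\colon Y\proto Z$ be a proarrow with a universal family of cells $c'_k$
  whose left sides are coordinates $b_{\ell'k}$ of $Y$. Then the family
  $(c_{\ell'k}\odot c'_k)_k$ is universal. In particular, $U\odot Q$ is a
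  universal or structural cone whenever $Q$ is one.
\end{lemma}
\begin{proof}
  Define $v\colon X\to Y$ by $v\cdot b_j=a_{\ell j}$. By (P2) and the
  universality of $U$, there are cells $\kappa\colon U\to\id_Y$ with sides
  $(v,1)$ and $\eta\colon\id_X\to U$ with sides $(1,v)$ such that
  $\kappa\cdot\id_{b_j}=c_j$ and $\eta\cdot c_j=\id_{a_{\ell j}}$. We have
  \[
    \eta\cdot\kappa\cdot\id_{b_j}=\id_v\cdot\id_{b_j}
    \qquad\text{and}\qquad
    (\eta\odot\kappa)\cdot c_j
      =(\eta\cdot c_j)\odot(\kappa\cdot\id_{b_j})=c_j .
  \]
  By universality again,
  \begin{equation}
    \label{eq:companion}
    \eta\cdot\kappa=\id_v \qquad\text{and}\qquad \eta\odot\kappa=1_U ,
  \end{equation}
  that is, $U$ is a companion of $v$. It follows that the cell
  $\kappa\odot Q\colon U\odot Q\to Q$ is universal. Indeed, for
  $\beta\colon K\to U\odot Q$ with left side $f$ and $\alpha\colon K\to Q$ with
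  left side $f\cdot v$, the assignments $\beta\mapsto\beta\cdot(\kappa\odot Q)$
  and $\alpha\mapsto(\id_f\cdot\eta)\odot\alpha$ are mutually inverse by
  \eqref{eq:companion} and interchange. Finally
  $c_{\ell'k}\odot c'_k=(\kappa\odot Q)\cdot c'_k$, so transitivity applies.
\end{proof}

\section{From double products to cartesian bicategories}
\label{sec:cartesian}

Fix a finite set $N$. Families written with an arrow are now indexed by
$n\in N$. We write $\Delta x$ for the constant family and $x^N$ for
$\Pi\Delta x$, and similarly for proarrows.

\subsection{Structure proarrows and structure cells}
\label{sec:structure}

\begin{construction}[Structure proarrows]
  Apply (P1) to families of identity proarrows indexed by the spans
  $1\leftarrow N\xrightarrow{=}N$ and $N\xleftarrow{n}1\to1$. This gives a
  \define{diagonal} $\delta_x$ with a universal family $(d^n)_{n\in N}$ and, for
  each $n$, a \define{projection} $\pi^n_{\vec x}$ with a single universal cell
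  $e^n$:
  \[
    \begin{tikzcd}[column sep=large]
      x \arrow[r,"\delta_x","\shortmid"{marking}] \arrow[d,equal]
        \arrow[dr,phantom,"d^n"] & x^N \arrow[d,"p^n"] \\
      x \arrow[r,"\id_x"',"\shortmid"{marking}] & x
    \end{tikzcd}
    \qquad\qquad
    \begin{tikzcd}[column sep=large]
      \Pi\vec x \arrow[r,"\pi^n_{\vec x}","\shortmid"{marking}] \arrow[d,"p^n"']
        \arrow[dr,phantom,"e^n"] & x_n \arrow[d,equal] \\
      x_n \arrow[r,"\id_{x_n}"',"\shortmid"{marking}] & x_n
    \end{tikzcd}
  \]
  For decomposed objects, we give $\delta_X$ the legs $d^n\cdot\id_{a_i}$, for
  all $n$ and all coordinates $a_i$ of $X$. We give $\pi^n_{\vec X}$ the legs
  $e^n\cdot\id_{a_i}$, for all coordinates $a_i$ of $X_n$. These cones are
  structural by (P2) and transitivity. We write $\vec\pi_{\vec x}$ for the
  family $(\pi^n_{\vec x})_n$.
\end{construction}

Recall that a morphism in a bicategory is a \define{map} if it is a left adjoint.

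\begin{proposition}[Structure proarrows are maps]
  \label{prop:maps}
  The proarrows $\delta_x$ and $\pi^n_{\vec x}$ are maps in $\bD$.
\end{proposition}
\begin{proof}
  Let $U\colon X\proto Y$ be either cone, with its input objects trivially
  decomposed, and let $c_j$ be its legs. Applying (P1) to the reversed span
  gives $U^*\colon Y\proto X$ and a universal family
  $\bar c_j\colon U^*\to\id_{y_j}$ with sides $(b_j,a_{\ell j})$. By
  Lemma~\ref{lem:structural} and (P2), there are cells
  $h\colon\id_X\To U\odot U^*$ and $h'\colon U^*\odot U\To\id_Y$ with
  $h\cdot(c_j\odot\bar c_j)=\id_{a_{\ell j}}$ and
  $h'\cdot\id_{b_j}=\bar c_j\odot c_j$. Then
  \begin{align*}
    (h\odot U)\cdot(U\odot h')\cdot c_j
      &=(h\odot U)\cdot(c_j\odot\bar c_j\odot c_j)=c_j,\\
    (U^*\odot h)\cdot(h'\odot U^*)\cdot\bar c_j
      &=(U^*\odot h)\cdot(\bar c_j\odot c_j\odot\bar c_j)=\bar c_j,
  \end{align*}
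  and the triangle identities follow by universality.
\end{proof}

\begin{construction}[Structure cells]
  \label{con:cells}
  Take objects $x$, $\vec x$ and proarrows $m\colon x\proto y$,
  $\vec m\colon\vec x\proto\vec y$, $\vec m'\colon\vec y\proto\vec z$, all with
  trivial decompositions and cones. In each row below, the domain and codomain
  are cones with the same base. The codomain is universal, by
  Construction~\ref{con:operations} and Lemma~\ref{lem:structural}. Define the
  named cell to be the unique morphism between them. The equation on the right
  says that it commutes with the legs.
  \begin{align*}
    \iota&\colon\id_{\Pi\vec x}\To\Pi\,\id_{\vec x}
      & \iota\cdot p^n&=\id_{p^n}\\
    \phi&\colon\Pi\vec m\odot\Pi\vec m'\To\Pi(\vec m\odot\vec m')
      & \phi\cdot p^n&=p^n\odot p^n\\
    \delta_m&\colon m\odot\delta_y\To\delta_x\odot m^N
      & \delta_m\cdot(d^n\odot p^n)&=m\odot d^n\\
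    \pi^n_{\vec m}&\colon\Pi\vec m\odot\pi^n_{\vec y}\To\pi^n_{\vec x}\odot m_n
      & \pi^n_{\vec m}\cdot(e^n\odot m_n)&=p^n\odot e^n\\
    \sigma^n&\colon\delta_x\odot\pi^n_{\Delta x}\To\id_x
      & \sigma^n&=d^n\odot e^n\\
    t&\colon\delta_{\Pi\vec x}\odot\Pi\vec\pi_{\vec x}\To\id_{\Pi\vec x}
      & t\cdot\id_{p^n}&=(d^n\odot p^n)\cdot e^n
  \end{align*}
\end{construction}

The axioms evaluate these cells at composite inputs, as in $\delta_{\Pi\vec m}$
or $\delta_{\delta_x}$, and such inputs carry nontrivial cones. This causes no
difficulty.

\begin{lemma}[Substitution]
  \label{lem:substitution}
  Each structure cell remains a morphism of cones when its input objects are
  given arbitrary decompositions and its input proarrows arbitrary cones,
  universal or not.
\end{lemma}
\begin{proof}
  Write $a_i$ for the coordinates of the input object, $c_j$ for the legs of the
  input $m$ or $m_n$, with sides $(a_{\ell j},b_j)$, and $c'_k$ for the legs of
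  $m'_n$. In each row the domain and codomain still have equal index functions.
  Their new legs are the old legs followed by one and the same cell. By the unit
  and interchange laws, the new legs are as follows, with the domain listed
  first.
  \begin{align*}
    \iota:\quad
      &\id_{p^n\cdot a_i}=\id_{p^n}\cdot\id_{a_i},
       \qquad p^n\cdot\id_{a_i};\\
    \phi:\quad
      &(p^n\cdot c_{\ell'k})\odot(p^n\cdot c'_k)
        =(p^n\odot p^n)\cdot(c_{\ell'k}\odot c'_k),
       \qquad p^n\cdot(c_{\ell'k}\odot c'_k);\\
    \delta_m:\quad
      &c_j\odot(d^n\cdot\id_{b_j})=(m\odot d^n)\cdot c_j,
       \qquad (d^n\cdot\id_{a_{\ell j}})\odot(p^n\cdot c_j)
        =(d^n\odot p^n)\cdot c_j;\\
    \pi^n_{\vec m}:\quad
      &(p^n\cdot c_j)\odot(e^n\cdot\id_{b_j})=(p^n\odot e^n)\cdot c_j,
       \qquad (e^n\cdot\id_{a_{\ell j}})\odot c_j=(e^n\odot m_n)\cdot c_j;\\
    \sigma^n:\quad
      &(d^n\cdot\id_{a_i})\odot(e^n\cdot\id_{a_i})
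        =(d^n\odot e^n)\cdot\id_{a_i},
       \qquad \id_{a_i};\\
    t:\quad
      &(d^n\cdot\id_{p^n\cdot a_i})\odot(p^n\cdot e^n\cdot\id_{a_i})
        =(d^n\odot p^n)\cdot e^n\cdot\id_{a_i},
       \qquad \id_{p^n}\cdot\id_{a_i}.
  \end{align*}
  The claim follows by composing each defining equation with that common cell.
\end{proof}

\subsection{The cartesian structure}
\label{sec:axioms}

We use the definition of Trimble \cite{Tri09}, as stated in \cite{Pat24b}.

\begin{definition}[Cartesian bicategory]
  \label{def:cartesian}
  A \define{cartesian structure} on a bicategory $\bB$ consists of the following
  data for $N=\{1,2\}$ and for $N=\varnothing$:
  \begin{enumerate}[(i),noitemsep]
    \item a pseudofunctor $\Pi\colon\bB^N\to\bB$;
    \item oplax natural transformations $\delta\colon1\To\Pi\Delta$ and
      $\pi\colon\Delta\Pi\To1$ whose components are maps;
    \item invertible modifications $s\colon1_\Delta\To\Delta\delta\odot\pi\Delta$
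      and $t\colon\delta\Pi\odot\Pi\pi\To1_\Pi$ satisfying the two swallowtail
      identities, so that $\Delta\dashv\Pi$ is a lax adjunction.
  \end{enumerate}
  For $N=\varnothing$, the data $\pi$ and $s$ are trivial, and $\Pi,\delta,t$
  are called $I,\varepsilon,u$ in \cite{Pat24b}.
\end{definition}

Although the proof depends only on their shape, we write out the axioms. An
oplax transformation $\tau\colon F\To G$ has cells
$\tau_m\colon Fm\odot\tau_y\To\tau_x\odot Gm$ satisfying
\begin{align}
  (F\theta\odot\tau_y)\cdot\tau_{m'}
    &=\tau_m\cdot(\tau_x\odot G\theta)
    \qquad\text{for }\theta\colon m\To m', \tag{O1}\\
  (F_{m,m'}\odot\tau_z)\cdot\tau_{m\odot m'}
    &=(Fm\odot\tau_{m'})\cdot(\tau_m\odot Gm')\cdot(\tau_x\odot G_{m,m'}),
    \tag{O2}\\
  (F_x\odot\tau_x)\cdot\tau_{\id_x}&=\tau_x\odot G_x, \tag{O3}
\end{align}
where $F_{m,m'}$ and $F_x$ are the comparison cells of $F$. Write $\phi,\iota$
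for the comparison cells of $\Pi$, and $\sigma^n$ for the components of
$s^{-1}$. The modification axioms and swallowtail identities are then
\begin{align}
  (\delta_m\odot\pi^n_{\Delta y})\cdot(\delta_x\odot\pi^n_{\Delta m})
    \cdot(\sigma^n\odot m)
    &=m\odot\sigma^n, \tag{M1}\\
  (\delta_{\Pi\vec m}\odot\Pi\vec\pi_{\vec y})
    \cdot\bigl(\delta_{\Pi\vec x}\odot
      (\phi\cdot\Pi\vec\pi_{\vec m}\cdot\phi^{-1})\bigr)
    \cdot(t\odot\Pi\vec m)
    &=\Pi\vec m\odot t, \tag{M2}\\
  (\delta_{\delta_x}\odot\Pi\vec\pi_{\Delta x})
    \cdot\bigl(\delta_x\odot(\phi\cdot\Pi\vec\sigma\cdot\iota^{-1})\bigr)
    &=\delta_x\odot t, \tag{S1}\\
  (\delta_{\Pi\vec x}\odot\pi^n_{\vec\pi})\cdot(\sigma^n\odot\pi^n_{\vec x})
    &=t\odot\pi^n_{\vec x}. \tag{S2}
\end{align}
Here $\pi^n_{\vec\pi}$ is the cell $\pi^n_{\vec m}$ at $\vec m=\vec\pi_{\vec x}$.
The swallowtail identities are often rearranged, as in \cite{Pat24b}, to involve
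$s$ and the inverses of $\delta_{\delta_x}$ and $\pi^n_{\vec\pi}$. We will see
that these inverses exist, so the two forms are equivalent.

\begin{theorem}[Patterson]
  \label{thm:main}
  If a double category has iso-strong finite products, then its underlying
  bicategory is cartesian.
\end{theorem}
\begin{proof}
  For any finite set $N$, take $\Pi$ to be the parallel product, and take the
  remaining data from \S\ref{sec:structure}, with $s=\sigma^{-1}$. The
  components of $\delta$ and $\pi$ are maps by Proposition~\ref{prop:maps}. The
  cells $\iota$ and $\phi$ are invertible by (P2) and (P3). The cells
  $\sigma^n$, $t$, $\delta_{\delta_x}$, and $\pi^n_{\vec\pi}$ are morphisms
  between structural cones, by Lemmas~\ref{lem:structural}
  and~\ref{lem:substitution}, so they are invertible by
  Lemma~\ref{lem:coherence}.

  Now consider any one of the axioms. Give its variable objects and proarrows
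  their trivial decompositions and cones, with one exception: if the axiom
  involves a variable globular cell $\theta\colon m\To m'$, give $m$ the single
  leg $\theta$. This makes $\theta$ a morphism of cones. Every other object or
  proarrow in the axiom is built from the variables by $\id$, $\odot$, $\Pi$,
  $\delta$, and $\pi^n$, and so inherits a decomposition or a cone.

  Each side of the axiom is built from structure cells, identity cells, and the
  cells $\theta$, using $\cdot$, $\odot$, $\Pi$, and inverses. By
  Lemmas~\ref{lem:coherence} and~\ref{lem:substitution}, the two sides are
  therefore morphisms of cones with a common domain and codomain. That codomain
  has the following form, where $m$ and the $m_n$ are trivial cones.
  \begin{center}
    \begin{tabular}{lcccccc}
      axiom & comparisons of $\Pi$ & (O1--3) for $\delta$ & (O1--3) for $\pi$
        & (M1) & (M2) & (S1), (S2)\\ \hline
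      codomain & $\Pi\vec m$ & $\delta_x\odot m^N$ & $\pi^n_{\vec x}\odot m_n$
        & $m$ & $\Pi\vec m$ & $\delta_x$, $\pi^n_{\vec x}$
    \end{tabular}
  \end{center}
  Each of these cones is universal, by Construction~\ref{con:operations} and
  Lemma~\ref{lem:structural}. Hence the two sides are equal by
  Lemma~\ref{lem:coherence}.
\end{proof}

\begin{corollary}
  Every cartesian equipment has a cartesian underlying bicategory.
\end{corollary}
\begin{proof}
  The proof of the theorem used only (P1)--(P3). A cartesian double category has
  finite parallel products satisfying (P2) and (P3). In an equipment we obtain
  (P1) by restricting the parallel product of the $m_a$ along the arrows
  $\langle p^{\ell a}\rangle_a$ and $\langle p^{ra}\rangle_a$ and applying
  transitivity, as in \cite[\S8]{Pat24a}.
\end{proof}

\subsection{The original definition}
\label{sec:original}

Carboni, Kelly, Walters, and Wood \cite[\S\S3--4]{CKWW08} ask that the
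hom-categories of $\bB$ have finite products, and that the locally full
sub-bicategory of maps have finite bicategorical products, with projections
$\pi^n$. For $N=\{1,2\}$ and $N=\varnothing$, they define the tensor of a family
$\vec m\colon\vec x\proto\vec y$ to be the local product
\begin{equation}
  \label{eq:tensor}
  {\textstyle\bigotimes}\,\vec m
    =\bigwedge_{n\in N}\pi^n_{\vec x}\odot m_n\odot(\pi^n_{\vec y})^*,
\end{equation}
where the star denotes a right adjoint. The projections of this product have
mates $\bigotimes\vec m\odot\pi^n_{\vec y}\To\pi^n_{\vec x}\odot m_n$. The
tensor becomes a lax functor in the unique way that makes these mates satisfy
(O1)--(O3). The bicategory is cartesian in their sense if the two lax functors
so obtained are pseudo.

Trimble sketches a comparison of the two definitions in \cite{Tri09}. In our
setting it is brief enough to give in full. The treatment of maps below is his;
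compare also Nasu's argument for equipments \cite{Nas25}.

\begin{proposition}
  If $\DD$ has iso-strong finite products, then $\bD$ is also cartesian in the
  sense of Carboni, Kelly, Walters, and Wood.
\end{proposition}
\begin{proof}
  \emph{Local products.} These are given by (P1) for the spans
  $1\leftarrow A\to1$.

  \emph{Products of maps.} Let $\tau$ be an oplax transformation between
  pseudofunctors, and let $k\dashv k^*$. Then $\tau_k$ is invertible: by
  (O1)--(O3), applied to the unit and counit, the mate of $\tau_{k^*}$ is its
  inverse. This is the usual argument of doctrinal adjunction \cite{Kel74}.
  Consequently, for maps $k\colon w\proto\Pi\vec x$ and $k_n\colon w\proto x_n$,
  the structure cells give natural isomorphisms
  \begin{gather*}
    k\cong k\odot\delta_{\Pi\vec x}\odot\Pi\vec\pi_{\vec x}
      \cong\delta_w\odot k^N\odot\Pi\vec\pi_{\vec x}
      \cong\delta_w\odot\Pi(k\odot\pi^n_{\vec x})_n,\\
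    \delta_w\odot\Pi\vec k\odot\pi^n_{\vec x}
      \cong\delta_w\odot\pi^n_{\Delta w}\odot k_n\cong k_n .
  \end{gather*}
  The functors $k\mapsto(k\odot\pi^n_{\vec x})_n$ and
  $\vec k\mapsto\delta_w\odot\Pi\vec k$ preserve maps, by
  Proposition~\ref{prop:maps} and because pseudofunctors preserve adjunctions.
  They therefore restrict to inverse equivalences, and the $\pi^n_{\vec x}$
  exhibit $\Pi\vec x$ as a product in the bicategory of maps.

  \emph{The tensor.} Let $K\colon\Pi\vec x\proto\Pi\vec y$. We claim that
  $\theta\mapsto\bigl((\theta\odot\pi^n_{\vec y})\cdot\pi^n_{\vec m}\bigr)_n$ is
  a bijection from cells $K\To\Pi\vec m$ to families of cells
  $K\odot\pi^n_{\vec y}\To\pi^n_{\vec x}\odot m_n$. Composing with the universal
  cells $e^n\odot m_n$ turns this assignment into
  $\theta\mapsto((\theta\cdot p^n)\odot e^n)_n$. Now
  $\theta\mapsto(\theta\cdot p^n)_n$ is a bijection by (P1). Moreover,
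  $\gamma\mapsto\gamma\odot e^n$ is a bijection from cells $K\to m_n$ with sides
  $(p^n,p^n)$ to cells $K\odot\pi^n_{\vec y}\to m_n$ with sides $(p^n,1)$. Its
  inverse is $\beta\mapsto(K\odot\eta)\cdot\beta$, by \eqref{eq:companion} for
  $U=\pi^n_{\vec y}$, where $\kappa=e^n$. This proves the claim.

  Taking mates, we see that $\Pi\vec m$ is the local product \eqref{eq:tensor},
  and that the mates of its projections are the cells $\pi^n_{\vec m}$. These
  satisfy (O1)--(O3) by Theorem~\ref{thm:main}. The lax functor $\bigotimes$ is
  thus $\Pi$, with comparison cells $\phi$ and $\iota$, and these are
  invertible.
\end{proof}

\end{document}
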